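\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\ce}{c_{\rm eff}}
\newcommand{\rt}{r_{\rm tens}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\textbf{Exact multifield reduction and Swampland-compatible
inflation in the quintessential IDM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inflation in the Inert Doublet Model with an exponential
coupling to quintessence, for which a recent numerical scan found a
tension with the de Sitter conjecture. A first integral reduces the
two-field background exactly to one field, and the scalar
perturbations reduce to two conserved variables. In the minimal model,
first-order slow roll then gives
$M_P^2|\nabla V|^2/V^2\leq\frac97(1-n_s)$ for every exponential slope,
positive non-minimal coupling and number of e-folds, together with a
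bound on the Hessian. Our second-order formulas for the observables
match the published numerical values. We trace the tension to the
kinetic term of the quintessence field and remove it by changing that
term alone. The resulting model has a graceful exit, accommodates any
$0.96\leq n_s<1$, and obeys the refined de Sitter conjecture with
$(c_{\rm dS},c'_{\rm dS})=(1/2,1)$ from the onset of inflation to the
present vacuum. It requires a finely tuned kinetic function and a low
inflationary scale.
\end{abstract}

\section{Introduction}

The Universe appears to have accelerated twice, once during inflation
and again today. A scalar field with a plateau potential, as in Higgs
inflation \cite{Bezrukov}, describes the first epoch well. The
combination of \emph{Planck}, ACT, SPT and BICEP/Keck data gives
\begin{equation}
n_s=0.9682\pm0.0032,\qquad \rt<0.034,
\label{data}
\end{equation}
and the tilt moves to $n_s=0.9728\pm0.0029$ when DESI data are added
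\cite{Balkenhol}. The second epoch may be driven by a rolling
quintessence field.

The Swampland program constrains both epochs. The de Sitter (dS)
conjecture and its refinement \cite{Obied,Ooguri,Garg} require a
positive potential to be either steep or strongly tachyonic.
Single-field slow roll meets neither requirement, but a rapidly
turning multifield trajectory can \cite{AchucarroPalma}. Such
trajectories have been obtained as scaling solutions \cite{Tolley,CRS}
and by reconstructing a potential from a prescribed orbit
\cite{SSOI,Orbital}. Their linear perturbations were recently solved at
constant turn rate, on de Sitter \cite{Huenupi} and on power-law
backgrounds \cite{Putti}. It is a separate question whether the
mechanism can work when the potential is fixed by particle physics and
inflation has to end.

The Inert Doublet Model (IDM) is a natural place to ask it. A
non-minimally coupled inert doublet can drive inflation
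\cite{Choubey}, and the scalar potential can be multiplied by a
quintessence factor $e^{-\beta\phi/M_P}$ \cite{Denef}. Potentials of
this product form go back to soft inflation \cite{Berkin}. Their
leading slow-roll perturbations are covered by Refs.~\cite{GBW,STY},
and the Standard Model Higgs version was studied in
Ref.~\cite{Eshaghi}. The work closest to ours is that of Saoud, Rbah,
Sammani, Saidi and Ahl Laamara \cite{Saoud}. They integrated the IDM
equations numerically at $\xi_2=4.9\times10^4$, for
$0\leq\beta\leq0.02$ and $N_*=50,55,60$. They found indicative limits
$\beta\lesssim0.010$--$0.014$, conditional on the fate of a large
entropy fraction. In the allowed part of their scan the normalized
gradient stays below $0.13$ and the smallest Hessian eigenvalue stays
above $-0.06$.

In this work we first replace the scan by an analytic solution. In the
minimal model the measured tilt bounds both dS diagnostics for all
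couplings and any number of e-folds. At large $\xi_2$ it also gives
$\beta\leq0.35\,(1-n_s)$. The non-adiabatic perturbation handed over to
reheating turns out to be small: its relative power is
$1.6\times10^{-4}$ at the point where the entropy fraction of
Ref.~\cite{Saoud} is $0.26$.

We then show that the tension can be removed. The obstruction is a
geometric inequality that holds when $\phi$ is canonical in the Jordan
frame. We keep the fields, the potential and the coupling to gravity,
and let the kinetic coefficient of $\phi$ depend on $H_2^\dagger H_2$.
For a suitable coefficient, the refined conjecture holds with
$(c_{\rm dS},c'_{\rm dS})=(1/2,1)$ along the whole history, including
the exit from inflation. The strongly coupled minimal model allows only
$c_{\rm dS}\leq0.0133$. Our construction is a classical existence
result, and we do not claim that it is natural.

Section~\ref{sec:model} defines the model and the dS diagnostics.
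Section~\ref{sec:exact} derives the exact reduction.
Section~\ref{sec:minimal} applies it to the minimal model, and
Section~\ref{sec:extended} constructs the model that satisfies the
conjecture. Section~\ref{sec:conclusion} collects the results and their
limitations.

\section{dS conjecture and the quintessential IDM}
\label{sec:model}

This section fixes the action and expresses both branches of the
conjecture in terms of three functions of the radial field. We set
$M_P=1$ and take $\beta>0$, $\xi_2>0$ and $\xi_1=0$.

\subsection{Scalar sector and field-space geometry}

The Jordan-frame Lagrangian is
\begin{equation}
\mathcal L=\frac F2R-\sum_{i=1}^2|D_\mu H_i|^2-\frac Z2(\partial\phi)^2
-e^{-\beta\phi}\,(V_{\rm IDM}+\Lambda),
\qquad F=1+2\xi_2H_2^\dagger H_2 .
\end{equation}
Here $Z$ is a positive function of $H_2^\dagger H_2$ with $Z(0)=1$, so
it respects the gauge and $\mathbb Z_2$ symmetries. We call $Z\equiv1$
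the minimal model. This is the case studied in Ref.~\cite{Saoud}.

As in that work, inflation proceeds along $H_1=0$, $H_2=(0,\rho)^T$,
where $V_{\rm IDM}+\Lambda\simeq\lambda_2\rho^4$, and positive portal
couplings keep $H_1$ heavy. The Einstein-frame metric and potential are
\begin{equation}
ds_{\rm fs}^2=d\chi^2+\frac{d\phi^2}{f(\chi)},\qquad
V=U(\chi)e^{-\beta\phi},\qquad
f=\frac FZ,\qquad
U=\frac{\lambda_2}{4\xi_2^2}\Big(1-\frac1F\Big)^2,
\label{EF}
\end{equation}
where
\begin{equation}
d\chi^2=\frac{2\,d\rho^2}{F}+\frac32\,(d\ln F)^2,\qquad \chi|_{\rho=0}=0.
\label{chi}
\end{equation}
We define
\begin{equation}
u=\partial_\chi\ln U,\qquad w=\beta\sqrt f,\qquad
\alpha=\partial_\chi\ln f .
\end{equation}
In the minimal model $\alpha$ equals $\alpha_0\equiv\partial_\chi\ln F$.
Equation~\eqref{chi} gives
\begin{equation}
\frac1{\alpha_0^2}=\frac32+\frac{F}{4\xi_2(F-1)},\qquad
u=\frac{2\alpha_0}{F-1}.
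\end{equation}
With $\kappa\equiv1-\frac32\alpha_0^2\in(0,1)$, one more derivative
yields the exact relations
\begin{equation}
\partial_\chi\alpha_0=\frac\kappa4\,\alpha_0u,\qquad
\partial_\chi u=-\alpha_0u-\frac{2-\kappa}{4}\,u^2<0 .
\label{du}
\end{equation}

\subsection{Covariant de Sitter diagnostics}

Let $\ce=|\nabla V|/V$, and let $\eta_{\min}$ be the smallest eigenvalue
of $\cH=\nabla\nabla V/V$. The refined conjecture demands
\begin{equation}
\ce\geq c_{\rm dS}\qquad\text{or}\qquad\eta_{\min}\leq-c'_{\rm dS},
\label{RdS}
\end{equation}
with constants of order unity. The nonzero connection coefficients of
Eq.~\eqref{EF} are $\Gamma^\phi_{\chi\phi}=-\alpha/2$ and
$\Gamma^\chi_{\phi\phi}=\alpha/(2f)$. In the orthonormal frame
$(\partial_\chi,\sqrt f\,\partial_\phi)$ we find
\begin{equation}
\ce^2=u^2+w^2,\qquad
\cH=\begin{pmatrix}u^2&-uw\\-uw&w^2\end{pmatrix}
+\begin{pmatrix}\partial_\chi u&-\alpha w/2\\-\alpha w/2&-\alpha u/2\end{pmatrix}.
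\label{hess}
\end{equation}

The $(\chi,\phi)$ plane is fixed by symmetries of the action, so it is
totally geodesic and $\nabla V$ is tangent to it. If Eq.~\eqref{RdS}
holds at a point of this plane, it therefore holds there in the full
IDM field space. In the present vacuum, where $\Lambda$ is chosen to
make $V>0$, one has $\ce=\beta$ and $\eta_{\min}\geq0$. A history that
satisfies the conjecture up to today must thus have
\begin{equation}
c_{\rm dS}\leq\beta .
\label{cbeta}
\end{equation}

\section{Exact reduction of the multifield dynamics}
\label{sec:exact}

The results of the first two subsections hold for arbitrary positive
$U$ and $f$ and do not use slow roll. A prime denotes $d/dN$ with
$N=\ln a$, and $\epsilon=-H'/H$.

\subsection{First integral and background system}

On a flat FLRW background, the equation for $\phi$ and the Einstein
equations give
\begin{equation}
\frac{d}{dt}\Big(\frac{a^3\dot\phi}{f}\Big)=\beta a^3V,\qquad
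\frac{d}{dt}(a^3H)=a^3V .
\end{equation}
Hence $a^3(\dot\phi/f-\beta H)$ is constant. This is the curved-space
version of a first integral known for exponential potentials
\cite{Chimento}. Equivalently,
\begin{equation}
j\equiv\frac{\phi'}{f}-\beta\qquad\text{obeys}\qquad j'=-(3-\epsilon)\,j .
\label{j}
\end{equation}
The relation $\phi'=\beta f$, used in Ref.~\cite{Saoud} as a
leading-order initial condition, is thus preserved exactly. During
inflation $j$ decays at least as fast as $e^{-2N}$.

With $v=-\chi'$ and $\tilde w=\phi'/\sqrt f$, the radial equation is
\begin{equation}
v'=(3-\epsilon)(u-v)+\frac\alpha2\,\tilde w^2,\qquad
2\epsilon=v^2+\tilde w^2 .
\label{radial}
\end{equation}
On the attractor $j=0$ we have $\tilde w=w(\chi)$, and $\phi$ drops out:
\begin{equation}
v'=(3-\epsilon)(u-v)+\frac12\,\partial_\chi w^2,\qquad
2\epsilon=v^2+w^2 .
\label{reduced}
\end{equation}
For $v>0$ this is equivalent to
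\begin{equation}
v=\partial_\chi\ln\frac{U}{3-\epsilon}.
\label{HJ}
\end{equation}
Except in Section~\ref{sec:noturn}, we work on the attractor with
$v>0$, and we write $\gamma=v'/v$.

\subsection{Conserved scalar perturbations}

The flat-gauge perturbations obey \cite{GongTanaka}
\begin{align}
&D_t^2Q^I+3HD_tQ^I+\frac{k^2}{a^2}Q^I+\mathcal M^I{}_JQ^J=0,
\label{modes}\\
&\mathcal M_{IJ}=\nabla_I\nabla_JV-R_{ILMJ}\dot\Phi^L\dot\Phi^M
-\frac1{a^3}D_t\Big(\frac{a^3}{H}\dot\Phi_I\dot\Phi_J\Big).
\nonumber
\end{align}
At $k=0$ one solution is the usual adiabatic mode $\Phi'^I$. We now
show that the Killing vector $K=\partial_\phi$ is another. It satisfies
$K\cdot\nabla V=-\beta V$ and, because $j=0$, $K\cdot\Phi'=\beta$. The
Killing identities and the background equation give
\begin{equation}
D_t^2K_I+3HD_tK_I=R_{ILMJ}\dot\Phi^L\dot\Phi^MK^J+V^{,J}\nabla_IK_J .
\end{equation}
The Riemann term cancels against that of $\mathcal M_{IJ}K^J$. The last
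term combines with the Hessian into
$\nabla_I(K\cdot\nabla V)=-\beta V_{,I}$. Since $\dot\Phi\cdot D_tK=0$,
the gravitational term of $\mathcal M_{IJ}K^J$ equals
$-\beta a^{-3}D_t(a^3\dot\Phi_I)=\beta V_{,I}$. The sum vanishes, as
claimed.

We expand a general perturbation on these two solutions,
\begin{equation}
Q=E_aX^a,\qquad E_a=(-\Phi',\,K/\beta),\qquad X^a=(\zeta,\Sigma).
\end{equation}
Here $\zeta$ is the curvature perturbation on slices of uniform $\chi$,
and $\Sigma=\beta\,\delta\phi$ on the same slices. The Wronskian of
$E_1$ and $E_2$ vanishes, because $\Phi'\cdot D_tK=0$ and hence
$K\cdot D_t\Phi'=d(K\cdot\Phi')/dt=0$. With $g_{ab}=E_a\cdot E_b$ we
therefore have $2E_a\cdot D_tE_b=\dot g_{ab}$. Contracting
Eq.~\eqref{modes} with $E_a$ gives
\begin{equation}
\frac{d}{dt}\big(a^3g_{ab}\dot X^b\big)+ak^2g_{ab}X^b=0,\qquad
g_{ab}\,dX^adX^b=v^2d\zeta^2+\frac{(d\Sigma-w^2d\zeta)^2}{w^2}.
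\label{massless}
\end{equation}
No mass term remains. Up to decaying modes, $\zeta$ and $\Sigma$ are
both conserved outside the Hubble radius, whatever the turn rate.

The curvature and entropy variables of Ref.~\cite{Saoud} are the
projections of $Q/\sqrt{2\epsilon}$ along and across the trajectory:
\begin{equation}
\mathcal R=-\zeta+\frac{\Sigma}{2\epsilon},\qquad
\mathcal S=\pm\frac{v}{2\epsilon w}\,\Sigma .
\label{RS}
\end{equation}
The super-Hubble transfer found there is entirely the time dependence
of these coefficients.

\subsection{Primordial spectra and reheating}
\label{sec:spectra}

The orthonormal components of $Q$ are $A=v\zeta$ and
$B=(\Sigma-w^2\zeta)/w$. Since $w'=-\alpha vw/2$, the Lagrangian of
Eq.~\eqref{massless} becomes
\begin{equation}
\mathcal L_2=\frac{a^3}{2}\Big[(\dot A-\gamma HA)^2
+\big(\dot B-\tfrac12\alpha vHB-\lambda HA\big)^2
-\frac{k^2}{a^2}(A^2+B^2)\Big],\qquad\lambda\equiv\alpha w .
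\label{AB}
\end{equation}
For $\epsilon=\gamma=\alpha v=0$ and constant $\lambda$, this is the
massless system solved with Bunch--Davies conditions in
Ref.~\cite{Huenupi}. Equation~(37) of that paper states that, $N$
e-folds after Hubble crossing, the leading term of $\cP_B$ is
$(H/2\pi)^2N^2\lambda\sinh(\pi\lambda)/[\pi(1+\lambda^2)]$. Outside the
Hubble radius $B'=\lambda A$, so that
\begin{equation}
\cP_\zeta=\frac{H^2}{4\pi^2v^2}\,T(\lambda),\qquad
T(\lambda)=\frac{\sinh\pi\lambda}{\pi\lambda(1+\lambda^2)} .
\label{T}
\end{equation}

For $\lambda=0$, the field $A$ obeys the single-field equation, whose
first-order corrections are known \cite{StewartLyth}. The spectrum is
even in $\lambda$, and $\alpha v$ affects $A$ only through the mixing.
To first order in $\epsilon$, $\gamma$, $\alpha v$ and $\lambda^2$ the
corrections therefore add:
\begin{align}
\cP_\zeta&=\frac{H^2}{4\pi^2v^2}
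\big[1-2(1-C)\epsilon+2C\gamma+C_1\lambda^2\big],
\label{Pz}\\
\rt&=8v^2\big[1-2C\gamma-C_1\lambda^2\big].
\label{r}
\end{align}
The right-hand sides are evaluated at $k=aH$, with
$C=2-\ln2-\gamma_{\rm E}\simeq0.7296$ and $C_1=\pi^2/6-1$. At leading
order $A$ and $B$ are uncorrelated at crossing and have equal power.
From $\Sigma=w^2\zeta+wB$ we then obtain
\begin{equation}
\cP_{\zeta\Sigma}\simeq w_*^2\,\cP_\zeta,\qquad
\cP_\Sigma\simeq w_*^2(w_*^2+v_*^2)\,\cP_\zeta ,
\label{PS}
\end{equation}
where a star denotes Hubble crossing.

On a late slice of uniform $\chi$, different Hubble patches have the
same $v$ and $\phi'$. They differ only in the factor $e^{-\beta\phi}$
that multiplies the potential. For any reheating history, the
separate-universe argument \cite{Wands} thus gives final curvature and
isocurvature perturbations
\begin{equation}
\zeta_{\rm fin}=\zeta+b_0\Sigma,\qquad S_i=b_i\Sigma
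\label{reheat}
\end{equation}
at linear order. The scale-independent numbers $b_0,b_i$ are
logarithmic responses to the strength of the potential. For example,
instantaneous conversion into radiation gives $b_0\simeq-1/4$, since the
subsequent expansion to a fixed density is
$\frac14\ln H_{\rm end}^2$ plus a constant. By Eq.~\eqref{PS},
reheating shifts the tilt by $2b_0(w^2)'=-2b_0\,\alpha v\,w^2$. This is
of second order in slow roll as long as $b_0$ is of order unity, which
we assume.

\section{CMB observables and de Sitter bounds in the minimal model}
\label{sec:minimal}

We now set $Z=1$, so that $\alpha=\alpha_0$ and $w^2=\beta^2F$. We first
identify the origin of the tension, then quantify it for all parameter
values, and finally compare with Ref.~\cite{Saoud}.

\subsection{Geometric obstruction to rapid turns}
\label{sec:noturn}

For $Z=1$, Eq.~\eqref{chi} implies
\begin{equation}
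|\alpha|\leq\sqrt{2/3},
\label{geom}
\end{equation}
whatever the function $F(\rho)$. Only this inequality is used in the
present subsection, so $U$, $F$ and the initial data are arbitrary.

Suppose that $\epsilon\leq\bar\epsilon\leq1$ for $0\leq N\leq2n$.
Equation~\eqref{j} and the relation $j+\beta=\tilde w/\sqrt f$ give
\begin{equation}
(e^{2N}-1)\,|j(N)|\leq|j(0)-j(N)|
\leq\sqrt{2\bar\epsilon}\,\big[f(0)^{-1/2}+f(N)^{-1/2}\big].
\end{equation}
Since $|\alpha v|\leq2$, we also have $\sqrt{f(N)/f(0)}\leq e^N$. It
follows that
$|\tilde w-w|=\sqrt f\,|j|\leq\sqrt{2\bar\epsilon}/(e^N-1)$. By the mean
value theorem, $|v'|\leq2\sqrt{2\bar\epsilon}/n$ at some time in
$[n,2n]$. Equation~\eqref{radial} can be written as
\begin{equation}
(u,w)=(v,\tilde w)
+\Big(\frac{v'-\alpha\tilde w^2/2}{3-\epsilon},\;w-\tilde w\Big).
\end{equation}
At that time the triangle inequality gives
\begin{equation}
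\ce\leq\sqrt{2\bar\epsilon}\,\Big(1+\frac1n+\frac1{e^n-1}\Big)
+\frac{\bar\epsilon}{\sqrt6}.
\label{nogo}
\end{equation}
This bound is exact. For instance, any eight e-folds with
$\epsilon\leq0.02$ contain a point with $\ce<0.27$. No change of the
radial potential or of the non-minimal coupling can therefore sustain
quasi-de Sitter expansion on an order-unity gradient.

\subsection{Bounds for arbitrary couplings}

We work to first order in the slow-roll quantities $u^2$, $\alpha u$ and
$w^2$, and keep $\xi_2$ arbitrary. Equation~\eqref{reduced} gives
$v\simeq u+\alpha w^2/6$. Using $\gamma=-\partial_\chi v$ and
Eq.~\eqref{du},
\begin{equation}
2\epsilon\simeq u^2+w^2,\qquad
\gamma\simeq\alpha u+\frac{2-\kappa}{4}\,u^2-\frac{\alpha^2w^2}{6}.
\end{equation}
The tilt of Eq.~\eqref{Pz} is $1-n_s\simeq2\epsilon+2\gamma$, so that
\begin{equation}
1-n_s=2\alpha u+\frac{4-\kappa}{2}\,u^2+\Big(1-\frac{\alpha^2}{3}\Big)w^2
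\;\geq\;2\alpha u+\frac32u^2+\frac79w^2 .
\label{sumrule}
\end{equation}
Every term is positive. The observed tilt thus bounds each expansion
parameter separately, and the expansion is self-consistent.

For the Hessian, the first matrix in Eq.~\eqref{hess} is positive
semidefinite. Bounding the second by its largest absolute row sum and
using Eq.~\eqref{sumrule}, we find
\begin{equation}
-\eta_{\min}\leq\alpha u+\frac{u^2}{2}+\frac{\alpha w}{2}
\leq\frac{1-n_s}{2}-\frac{7w^2}{18}+\frac{w}{\sqrt6}.
\end{equation}
The last expression increases for $w<1/2$, so it is largest at the
endpoint $w^2=\frac97(1-n_s)$. For all $\beta$, $\xi_2$ and $N_*$ we
conclude that, on the $(\chi,\phi)$ plane,
\begin{equation}
c_{{\rm eff},*}^2\leq\frac97\,(1-n_s),\qquad
\eta_{\min,*}\geq-\sqrt{\frac3{14}\,(1-n_s)} .
\label{bounds}
\end{equation}
The constant $9/7$ is optimal. It is approached for $\xi_2\gg1$ when
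$F\to\infty$ at fixed $w$.

For $\xi_2\gg1$ we have $\alpha^2=2/3$ and $2\alpha u\geq8/(3F)$.
Minimizing Eq.~\eqref{sumrule} over $F$ then eliminates the number of
e-folds:
\begin{equation}
1-n_s\geq\frac{8}{3F}+\frac79\beta^2F\geq\sqrt{\frac{224}{27}}\;\beta .
\label{betabound}
\end{equation}
The two-standard-deviation range of Eq.~\eqref{data} has
$1-n_s\leq0.0382$. Equations~\eqref{bounds}, \eqref{PS} and
\eqref{betabound} then give
\begin{equation}
c_{{\rm eff},*}\leq0.222,\qquad
\eta_{\min,*}\geq-0.091,\qquad
\frac{\cP_\Sigma}{\cP_\zeta}\leq2.5\times10^{-3},\qquad
\beta\leq0.0133,
\end{equation}
where only the last bound assumes $\xi_2\gg1$. By Eq.~\eqref{cbeta}, it
is also a bound on $c_{\rm dS}$.

\subsection{Closed-form observables and consistency checks}

We take $\xi_2\gg1$ and expand in $1/F$ at fixed $z\equiv\beta^2F^2/12$.
The leading velocity is $v=2\alpha(1+z)/F$, which gives
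\begin{equation}
\epsilon=\frac{6z}{F}+\frac{4(1+z)^2}{3F^2},\qquad\lambda^2=\frac{8z}{F}.
\end{equation}
We insert this into Eq.~\eqref{HJ} and use $F'=-\alpha Fv$ to obtain
\begin{equation}
-F'=\frac43\Big[1+z+\frac{5+22z^2}{9F}\Big],\qquad
\gamma=\frac{4(1-z)}{3F}+\frac{40-176z^2}{27F^2}.
\label{Fp}
\end{equation}
Integrating the first relation to the same order gives the number of
e-folds before the end of inflation,
\begin{equation}
\frac43N_*=\frac{\sqrt{12}}{\beta}\arctan\sqrt z-\frac59\ln F
-\frac{17}{18}\ln(1+z)+\frac{3z}{2(1+z)}-k_0 .
\label{N}
\end{equation}
The constant $k_0$ comes from the last few e-folds, where
$z=O(\beta^2)$. It is therefore independent of $\beta$ at this order.

Differentiating Eq.~\eqref{Pz} with $d\ln k=(1-\epsilon)\,dN$ gives
\begin{equation}
1-n_s=2(\epsilon+\gamma)(1+\epsilon)+2(1-C)\epsilon'-2C\gamma'
-C_1(\lambda^2)' .
\end{equation}
Here $\epsilon'=\frac34(\lambda^2)'=-8z(1+z)/F^2$ and
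$\gamma'=16(1+z)^2/(9F^2)$. Together with Eq.~\eqref{r}, this yields
\begin{align}
1-n_s&=\frac{8+28z}{3F}+\frac{3.035+18.70\,z+45.59\,z^2}{F^2}+O(F^{-3}),
\label{ns2}\\
\rt&=\frac{12F'^2}{F^2}\big[1-2C\gamma-C_1\lambda^2+O(F^{-2})\big].
\label{r2}
\end{align}
The second-order term in Eq.~\eqref{ns2} is positive, so it strengthens
Eq.~\eqref{betabound}. At $N_*=60$, with $k_0$ as fixed below, the
two-standard-deviation limit becomes $\beta\lesssim0.0098$. It falls to
$\beta\lesssim0.0035$ if DESI data are included.

Reference~\cite{Saoud} tabulates the spectrum of $\mathcal R$ at
$\epsilon=1$. By Eqs.~\eqref{RS} and \eqref{PS}, this spectrum is
$(1-w_*^2)\cP_\zeta$. To compare, we must add $16z(1+z)/F^2$ to $n_s$
and divide $\rt$ by $1-w_*^2$. The tabulated tilt at $\beta=0$ fixes
$k_0\simeq1.34$. The other five observables in Table~\ref{tab} follow by
substitution, with no further freedom, and agree to the digits quoted.

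\begin{table}[ht]
\centering
\caption{Closed-form values for $\mathcal R$ at the end of inflation,
compared with the numerical values published in Ref.~\cite{Saoud} for
$N_*=60$. The starred entry fixes $k_0$.}
\label{tab}
\begin{tabular}{cccccc}
\hline\hline
$\beta$&$F_*$&$n_s$&$n_s$ \cite{Saoud}&$\rt$&$\rt$ \cite{Saoud}\\
\hline
$0$&$83.8$&$0.96775^{\star}$&$0.96775$&$0.00301$&$0.00301$\\
$0.006$&$84.4$&$0.96560$&$0.96560$&$0.00310$&$0.00310$\\
$0.012$&$86.2$&$0.95894$&$0.95894$&$0.00340$&$0.00340$\\
\hline
\end{tabular}
\end{table}

In the last row Eq.~\eqref{PS} gives
$\cP_\Sigma/\cP_\zeta\simeq1.6\times10^{-4}$, whereas the reported
entropy fraction is $0.26$. The difference comes from the factor $1/w$
in Eq.~\eqref{RS}, since $w$ is of order $\beta$ when inflation ends.
It is $\Sigma$ that enters Eq.~\eqref{reheat}. A related caution about
interpreting the orthogonal perturbation is given in Ref.~\cite{UST}.

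\section{Inflation compatible with the refined dS conjecture}
\label{sec:extended}

A nonconstant $Z$ is not subject to Eq.~\eqref{geom}. The centrifugal
term in Eq.~\eqref{reduced} can then hold the radial field on a steep
part of the IDM potential. This balance of forces is the one used in
Refs.~\cite{CRS,SSOI,Orbital}. Here the potential is given and we
reconstruct the kinetic function. The main point is to release the
field and end inflation without ever violating Eq.~\eqref{RdS}.

\subsection{Kinetic function and exact background}

We fix $\beta=1/2$ and $\xi_2\gg1$, choose a target tilt
$0.96\leq\bar n_s<1$, and set
\begin{equation}
\epsilon_0=\frac{1-\bar n_s}{3-\bar n_s}<\frac1{50}.
\label{eps0}
\end{equation}
Let $\chi_0$ be the point where $u=3/10$, which corresponds to
$F\simeq6.44$ and $\chi_0\simeq2.28$. For a smooth function
$0<\theta(N)\leq1$, consider the system
\begin{equation}
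\chi'=-v,\qquad v'=(3-\epsilon)(\theta u-v),\qquad
(w^2)'=2(1-\theta)(3-\epsilon)\,uv,
\label{design}
\end{equation}
with $2\epsilon=v^2+w^2$. At $N=0$ we impose $\chi=\chi_0$,
$\epsilon=\epsilon_0$ and $v=v_0$, where $v_0>0$ is small. The function
$\theta$ is the fraction of the potential force left uncompensated. It
takes three successive forms, joined by short smooth monotonic steps:
\begin{equation}
\theta=\begin{cases}
v_0/u(\chi_0-v_0N),&0\leq N\leq N_1\quad\text{(stage I)},\\
1/5,&N_1\lesssim N\leq N_2\quad\text{(stage II)},\\
1,&N\gtrsim N_2\quad\text{(stage III)}.
\end{cases}
\end{equation}
In stage~I the solution has $v=v_0$ exactly. Its duration $N_1$ is
arbitrary, subject to $v_0N_1\ll\epsilon_0$.

Since $\theta u>0$, the velocity $v$ stays positive. By Eq.~\eqref{du},
$u$ then increases with time, so that $u\geq3/10$ and $v\leq u$
throughout. The quantity $3-\epsilon$ stays positive because
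$(3-\epsilon)'=-(3-\epsilon)v(u-v)$. As $\chi$ is monotonic, the
solution defines a smooth positive function $w(\chi)$ with
\begin{equation}
\partial_\chi w^2=-2mu,\qquad m\equiv(1-\theta)(3-\epsilon).
\label{m}
\end{equation}
Substitution shows that Eq.~\eqref{reduced} is satisfied. The
trajectory is therefore an exact solution of the two-field model with
\begin{equation}
Z=\frac{\beta^2F}{w^2(\chi)},\qquad 0\leq\chi\leq\chi_0 .
\label{Z}
\end{equation}
In stage~I a small deviation of $v$ at fixed $\chi$ obeys
$\delta v'=-[3-\epsilon+v(u-v)]\,\delta v$. Together with
Eq.~\eqref{j}, this shows that the solution is a local attractor.

It remains to choose $N_2$. While $\theta\leq1/5$ and $\epsilon\leq1$,
Eq.~\eqref{m} gives $|\partial_\chi w^2|\geq0.96$. Hence $w^2$ would
reach $1/4$ within a distance $0.27$ of $\chi_0$. Over that distance
$u<0.4$, so $\epsilon$ indeed stays below $1$. In stage~III, $w$ is
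constant. Its value depends continuously on $N_2$, and it is
arbitrarily close to $w(N_2)$ if the last step is short. We can thus
arrange that
\begin{equation}
w^2(N_2)\geq\frac4{25},\qquad w=\frac12=\beta\quad\text{in stage III}.
\label{match}
\end{equation}
Near the vacuum Eq.~\eqref{Z} then reduces to $Z=F$. This is smooth in
$H_2^\dagger H_2$ and satisfies $Z(0)=1$.

Inflation ends before $\chi$ reaches zero. By Eq.~\eqref{HJ},
$\ln[U/(3-\epsilon)]$ has a bounded derivative, so $U\to0$ forces
$\epsilon\to3$. The exit is also fast. While $\epsilon\leq1$ and
$\theta$ is constant, Eq.~\eqref{design} gives
$v\geq\frac{3}{10}\theta\,(1-e^{-2\Delta N})$ after $\Delta N$ e-folds.
Stage~II therefore lasts at most $0.27/0.06+1/2$ e-folds, and the
inflationary part of stage~III at most $2.3/0.3+1/2$. Their total is
below $14$, uniformly in $v_0$. For $N_1\gtrsim60$, the CMB scales
cross the Hubble radius well inside stage~I.

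\subsection{Covariant de Sitter diagnostics along the trajectory}

For $N\geq N_2$, Eq.~\eqref{match} gives
$\ce^2\geq\frac9{100}+\frac4{25}=\frac14$. In the region $Z=F$, which
contains the post-inflationary evolution, $\phi$ is canonical in the
Einstein frame. There $\ce\geq\beta=1/2$ for any values of the two
doublets, also when the mass terms and $\Lambda$ are restored.

Now consider a point with $N\leq N_2$ at which $\ce<1/2$. Since
$u\geq3/10$, $v\leq u$ and $\theta\leq1/5$, we have
\begin{equation}
u<\frac12,\qquad w^2<\frac4{25},\qquad\epsilon<\frac18,\qquad
m>\frac45\cdot\frac{23}{8}=2.3 .
\end{equation}
Inserting $\alpha=-2mu/w^2$ into Eq.~\eqref{hess} gives
\begin{equation}
\cH_{11}=u\Big(\frac{2+\kappa}{4}\,u-\alpha_0\Big),\qquad
\cH_{12}=\frac uw\,(m-w^2),\qquad
\cH_{22}=w^2+\frac{mu^2}{w^2}.
\end{equation}
The first entry is negative, because $u<1/2$ and
$\alpha_0\simeq\sqrt{2/3}$. Consequently,
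\begin{equation}
w^2\det(\cH+\mathbf 1)\leq w^2(1+w^2)-u^2\big[(m-w^2)^2-m\big].
\label{det}
\end{equation}
In the stated range the bracket increases with $m$ and decreases with
$w^2$, so it exceeds $2.14^2-2.3>2.27$. The right-hand side is then
below $0.1856-0.09\times2.27<0$. Thus $\cH+\mathbf 1$ has a negative
eigenvalue. We have shown that
\begin{equation}
\ce\geq\frac12\qquad\text{or}\qquad\eta_{\min}<-1
\label{main}
\end{equation}
at every point between the onset of inflation and the present vacuum.
No slow-roll approximation was used. By Eq.~\eqref{cbeta}, the value
$c_{\rm dS}=1/2$ is the largest possible for this $\beta$.

\subsection{CMB observables and energy scale}

In stage~I we have $\gamma=0$ and $\alpha v=O(v_0)$. Up to corrections
of order $v_0N_1$, the other coefficients of Eq.~\eqref{AB} are
constant:
\begin{equation}
\epsilon=\epsilon_0,\qquad
|\lambda|=\frac{2(3-\epsilon_0)\,u}{\sqrt{2\epsilon_0}} .
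\end{equation}
As $v_0\to0$, the mode equations depend on $k$ only through $k/(aH)$.
The frozen spectrum of $A$ is then a constant multiple of $H^2$ at
crossing, as for the power-law backgrounds of Ref.~\cite{Putti}. By
Eq.~\eqref{massless}, $\zeta=A/v_0$ is conserved through stages~II
and~III. Since $H\propto k^{-\epsilon_0/(1-\epsilon_0)}$ at crossing,
Eq.~\eqref{eps0} gives
\begin{equation}
n_s=1-\frac{2\epsilon_0}{1-\epsilon_0}+O(v_0N_1)=\bar n_s+O(v_0N_1),
\qquad \rt=O(v_0^2).
\end{equation}
The running also vanishes with $v_0$. In the same limit
$\Sigma=2\epsilon_0\zeta$ on all CMB scales, so the reheating term in
Eq.~\eqref{reheat} rescales the amplitude and leaves the tilt
unchanged. The amplitude is fixed by $\lambda_2$, which enters neither
Eq.~\eqref{design} nor Eq.~\eqref{main}.

As a benchmark we take $\bar n_s=0.973$, the value preferred when DESI
data are included. In the CMB window,
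\begin{equation}
\epsilon_0\simeq0.0133,\qquad|\lambda|\simeq11,\qquad
\ce\simeq0.34,\qquad\eta_{\min}\simeq-2.5 .
\end{equation}
The energy scale can be estimated from Eq.~\eqref{T}, which neglects
$\epsilon_0$ and gives $T\sim10^{11}$. For $v_0=10^{-6}$, the slow drift
of $\lambda$ changes $n_s$ by about $10^{-3}$. Imposing
$\cP_\zeta=2.1\times10^{-9}$ then gives
\begin{equation}
V_*^{1/4}\sim10^{11}~{\rm GeV},\qquad
\frac{\lambda_2e^{-\beta\phi_*}}{\xi_2^2}\sim10^{-29},\qquad
\rt\sim10^{-22}.
\end{equation}
The quartic approximation remains valid for a TeV-scale inert doublet,
because $\lambda_2e^{-\beta\phi_*}\rho^2\sim\xi_2\,(10^4~{\rm GeV})^2$.

The exponential growth of $T$ explains why we use the Hessian branch
during the observable stage. Starting the construction at $u\geq1$
would give $\ce\geq1$ throughout inflation. For the same tilt it would
also give $T\gtrsim10^{44}$ and push the inflationary scale below a
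TeV.

\section{Conclusion}
\label{sec:conclusion}

We have reduced two-field inflation in the quintessential IDM exactly
to one background equation and two conserved perturbations. In the
minimal model, the tension reported in Ref.~\cite{Saoud} extends far
beyond the scanned region. The exact bound \eqref{nogo} holds for any
radial potential and any initial data. The slow-roll bounds
\eqref{bounds} hold for all couplings and e-fold numbers, and
Eqs.~\eqref{N}, \eqref{ns2} and \eqref{r2} give the observables in
closed form.

The IDM potential itself is compatible with the conjecture along a
complete inflationary history. With the kinetic function \eqref{Z},
inflation yields the observed scalar spectrum, comes to an end, and
satisfies the refined conjecture with
$(c_{\rm dS},c'_{\rm dS})=(1/2,1)$ down to the present vacuum.

Several limitations remain. The construction cancels the radial force
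to a few parts in $10^6$ and needs a very small $\lambda_2/\xi_2^2$. We
have not shown that it is radiatively stable. We make no claim about
field values $\chi>\chi_0$, or about other Swampland criteria such as
the distance conjecture. The coefficients in Eq.~\eqref{reheat} require
a calculation of IDM reheating, and would determine a correlated
isocurvature signal. Finally, a slope $\beta=1/2$ is subject to
late-time limits on quintessence couplings to the Higgs and to dark
matter \cite{Denef,Hamaguchi,Amendola}. These are independent of
inflation and may prevent the inert scalar from being all of the dark
matter.

\end{document}
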